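\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{knownthm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\theknownthm}{\Alph{knownthm}}

\begin{document}

\title{M\'at\'e--Nevai--Totik theorem on the singular spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a half-line Dirac operator with a square-summable potential, we show that the eigenfunctions tend to zero in the Ces\`aro sense almost everywhere with respect to the singular part of the spectral measure. This is a case of a local theorem for Krein systems, Schr\"odinger operators and orthogonal polynomials. In that theorem the Szeg\H{o} condition on the density $w$ is replaced by the integrability of $\log^+\log^+(1/w)$. We also prove that the double logarithm is optimal.
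\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $p,q$ be real functions on $\R_+=[0,\infty)$, and let $f(\cdot,\lambda)$ solve the Dirac equation
\begin{equation}\label{dirac}
Jf'+Qf=\lambda f,\qquad f(0)=\begin{pmatrix}1\\0\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad Q=\begin{pmatrix}-q&p\\p&q\end{pmatrix}.
\end{equation}
Christ and Kiselev \cite{CK} proved that $f(\cdot,\lambda)$ is bounded for almost every $\lambda\in\R$ when $Q\in L^s$, $1\le s<2$. Muscalu, Tao and Thiele \cite{MTT} conjectured the same for $Q\in L^2$, and Gubkin \cite{G} established boundedness in the Ces\`aro sense. For later work on the conjecture see Poltoratski \cite{P}, the account of the status of that paper in \cite{BN}, and Denisov's counterexample \cite{D26} to a stronger form of it.

In all these statements ``almost every'' refers to the Lebesgue measure. They therefore say nothing about the singular spectrum, which for $L^2$ potentials may well be present inside the absolutely continuous one. We find the Ces\`aro behaviour of the eigenfunctions on the whole spectrum. Below, $\sigma=w\,dx+\sigma_s$ is the spectral measure of \eqref{dirac}, normalized so that $w=1/2\pi$ for $Q=0$, and $\sigma_s$ is its singular part.

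\begin{thm}\label{thm_dirac}
Let $Q\in L^2$. Then
\[
\lim_{r\to\infty}\frac1r\int_0^r|f(t,\lambda)|^2\,dt=0\qquad\text{for $\sigma_s$-almost every }\lambda .
\]
Consequently, for $\sigma$-almost every $\lambda$ the limit on the left exists and equals $\frac1{2\pi}\frac{dx}{d\sigma}(\lambda)$, where $\frac{dx}{d\sigma}$ is the Radon--Nikodym derivative of the Lebesgue measure with respect to $\sigma$.
\end{thm}

Thus the one solution $f$ detects the spectral type: $\sigma_s$ lives where its mean square vanishes, and $w\,dx$ lives where it is positive. Theorem \ref{thm_dirac} follows from Theorem \ref{thm_main} below, which requires much less than $Q\in L^2$. All our results concern means; we do not prove the pointwise conjecture of \cite{MTT}.

\subsection{Krein systems and the M\'at\'e--Nevai--Totik theorem}
A function $a\in L^1_{\loc}(\R_+)$ generates the Krein system
\begin{equation}\label{krein}
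\partial_rP=i\lambda P-\overline{a}P_*,\qquad \partial_rP_*=-aP,\qquad P(0,\lambda)=P_*(0,\lambda)=1.
\end{equation}
Its spectral measure $\sigma=w\,dx+\sigma_s$ makes $g\mapsto\int_0^\infty g(s)P(s,\cdot)\,ds$ an isometry from $L^2(\R_+)$ into $L^2(\sigma)$. We refer to \cite{D06} for the theory. Put
\begin{equation}\label{K_krein}
K_r(z)=\int_0^r|P(s,z)|^2\,ds .
\end{equation}
Let $PW_r$ be the space of functions $\int_0^r g(s)e^{izs}ds$ with $g\in L^2[0,r]$. By Lemma 8.2 in \cite{D06},
\begin{equation}\label{extremal}
K_r(z)=\sup\Bigl\{|F(z)|^2:\ F\in PW_r,\ \int_\R|F|^2d\sigma\le1\Bigr\}.
\end{equation}
For a measure on the unit circle or on the line with orthonormal polynomials $\varphi_k$, the corresponding quantity is
\begin{equation}\label{K_poly}
K_r=\sum_{0\le k<r}|\varphi_k|^2 .
\end{equation}
On the circle we use the angle $x$ as the variable.

\begin{knownthm}[M\'at\'e, Nevai, Totik \cite{MNT}; Gubkin \cite{G}]\label{thm_MNT}
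Let $\sigma$ be a measure on the circle with $\log w\in L^1$, or the spectral measure of a Krein system with $(1+x^2)^{-1}\log w\in L^1(\R)$. Then $K_r(x)/r\to1/(2\pi w(x))$ for Lebesgue almost every $x$.
\end{knownthm}

Findley \cite{F} obtained a local form of this theorem for regular measures. The published results on the singular part that we know are of an integral nature. We quote one of them, which extends theorems of Szeg\H{o} and Rakhmanov.

\begin{knownthm}[Simon, Theorem 1.4 in \cite{S}]\label{thm_Simon}
Let $\sigma$ be a regular measure on the circle, and let $w>0$ almost everywhere on an arc $I$. Then $\frac1n\int_IK_n\,d\sigma_s\to0$.
\end{knownthm}

Pointwise, this gives only $\liminf K_n/n=0$. The general bound valid $\sigma$-almost everywhere is $K_r=O(r\log^{1+\varepsilon}r)$, see Last and Simon \cite{LS}. Our aim is to find out when the logarithm can be removed.

\subsection{The double logarithmic condition}
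The proof uses three properties of $K_r$, which we now isolate. Let $\sigma=w\,dx+\sigma_s$ be a locally finite measure on an open interval $I_0$, and let $\Omega\subset\Cm$ be an open set containing $I_0$. For each $r\ge1$, let $H_r$ be a Hilbert space of analytic functions on $\Omega$, and put $K_r(z)=\sup\{|F(z)|^2:\|F\|_{H_r}\le1\}$. We assume that
\begin{enumerate}
\item[(A1)] $\int_{I_0}|F|^2d\sigma\le\|F\|_{H_r}^2$ for all $F\in H_r$;
\item[(A2)] $K_r(z)\le e^{Ar}$ for all $z\in\Omega$ and $r\ge1$, with a constant $A>0$;
\item[(A3)] $K_r(x)$ is nondecreasing in $r$ for every $x\in I_0$.
\end{enumerate}

\begin{thm}\label{thm_main}
Assume \textup{(A1)--(A3)} and
\begin{equation}\label{loglog}
\log^+\log^+(1/w)\in L^1_{\loc}(I_0).
\end{equation}
Then the following assertions hold.
\begin{enumerate}
\item[$(a)$] $K_r(x)/r\to0$ as $r\to\infty$ for $\sigma_s$-almost every $x\in I_0$.
\item[$(b)$] Let $I,I'\subset I_0$ be compact intervals, with $I$ in the interior of $I'$. There is a constant $C=C(I,I',\Omega,A)$ such that for all $t\ge C$
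\[
\sigma\Bigl\{x\in I:\ \sup_{r\ge1}\frac{K_r(x)}{r}>t\Bigr\}\le\frac Ct\Bigl(1+\int_{I'}\log^+\log^+\frac1w\,dx\Bigr).
\]
In particular, $K_r(x)=O(r)$ for $\sigma$-almost every $x\in I_0$.
\end{enumerate}
\end{thm}

Nothing is assumed about $\sigma_s$. For polynomials, nothing is assumed about $\sigma$ outside $I_0$ either; in particular, regularity is not needed.

\begin{corol}\label{cor}
Let $I_0$ be a bounded open interval. Assertions $(a)$ and $(b)$ hold in each of the following cases.
\begin{enumerate}
\item $K_r$ is given by \eqref{K_krein}, $\int_0^r|a|=O(r)$ as $r\to\infty$, and \eqref{loglog} holds.
\item $K_r$ is given by \eqref{K_poly} for any measure on the circle, or any measure on the line with finite moments, that satisfies \eqref{loglog}.
\item $K_r(E)=\int_0^r|u(s,E)|^2ds$, where $-u''+Vu=Eu$, $u(0)=0$, $u'(0)=1$, the potential is real with $\int_0^r|V|=O(r)$ as $r\to\infty$, and the spectral measure satisfies \eqref{loglog}. The last condition is automatic if $V\in L^2(\R_+)$ and $I_0\subset(0,\infty)$.
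\end{enumerate}
\end{corol}

Condition \eqref{loglog} has the form familiar from Levinson's theorem on normal families \cite{Le}. It cannot be weakened.

\begin{thm}\label{thm_sharp}
Let $\Phi\colon\R_+\to\R_+$ be nondecreasing, with $\Phi(t)=o(\log t)$ as $t\to\infty$. There exists a measure $\sigma=w\,dx+\sigma_s$ on $\R$ such that
\[
0<w\le\frac1{2\pi}\ \text{ a.e.},\qquad w=\frac1{2\pi}\ \text{ off }[0,1],\qquad\int_0^1\Phi\Bigl(\log\frac1w\Bigr)dx<\infty,
\]
$\sigma_s$ is a singular continuous probability measure with support $Z\subset(0,1)$, and the following is true. The measure $\sigma$ is the spectral measure of a Krein system that has a continuous coefficient and satisfies \textup{(A1)--(A3)} on every bounded interval, and
\begin{equation}\label{blowup}
\limsup_{r\to\infty}\frac{K_r(x)}{r}=\infty\qquad\text{for every }x\in Z.
\end{equation}
Relation \eqref{blowup} also holds for the polynomials orthonormal on the circle with respect to $\sigma|_{[-\pi,\pi]}$.
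\end{thm}

The circle measure in Theorem \ref{thm_sharp} has $w>0$ almost everywhere, so it is regular and Theorem \ref{thm_Simon} applies to it. Hence the convergence in Theorem \ref{thm_Simon} cannot in general be made pointwise.

The idea of the proof of Theorem \ref{thm_main} is as follows. For each $r$ we add to $\sigma$ a measure, supported on a small set $E_r$, after which the kernel is bounded by a multiple of $r$. The addition lowers the $\sigma$-integral of the kernel by at most $Cr|E_r|$. A point $y$ belongs to $E_r$ for about $\log\log(1/w(y))$ dyadic values of $r$, and so the errors are summable. Some ingredients have well-known relatives. Jensen's inequality at distance $1/r$ from the axis underlies Theorem \ref{thm_MNT}, and our sampling estimate is of Plancherel--P\'olya type. Kernels of two ordered measures are compared by Lubinsky in \cite{Lu}, and the total mass of $K_n\,d\sigma$ is the main tool in \cite{S}.

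\subsection{Open problems}
We do not know whether \eqref{loglog} implies $P(r,x)\to0$ for $\sigma_s$-almost every $x\in I_0$ when $a$ is bounded. We also do not know whether the coefficient in Theorem \ref{thm_sharp} can be taken in $L^s$ for all $s>2$.

\subsection{Structure of the paper}
Corollary \ref{cor} and Theorem \ref{thm_dirac} are deduced from Theorem \ref{thm_main} in Section \ref{sec_dirac}. Section \ref{sec_main} contains the proof of Theorem \ref{thm_main}, and Section \ref{sec_sharp} the construction for Theorem \ref{thm_sharp}.

\section{Dirac equation. Proof of Theorem \ref{thm_dirac}}\label{sec_dirac}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Omega$ be a disc containing $I_0$. Property (A3) is clear in all three cases.

In case (1), let $H_r$ consist of the functions $F=\int_0^rg(s)P(s,\cdot)\,ds$, with $\|F\|_{H_r}=\|g\|_{L^2[0,r]}$. Then $K_r$ is given by \eqref{K_krein}, and (A1) follows from the definition of the spectral measure. Gronwall's inequality gives
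\[
|P(s,z)|+|P_*(s,z)|\le2\exp\Bigl(|z|s+\int_0^s|a|\Bigr),
\]
which implies (A2).

Case (3) is treated in the same way, with $u$ in place of $P$. If $V\in L^2$, the Killip--Simon theorem \cite{KS} states, among other things, that
\[
\int_0^\infty\log\Bigl(\frac{w}{4w_0}+\frac12+\frac{w_0}{4w}\Bigr)\sqrt E\,dE<\infty,\qquad w_0(E)=\frac{\sqrt E}{\pi}.
\]
The integrand is nonnegative, so $\log w\in L^1(I_0)$ when $I_0$ has compact closure in $(0,\infty)$. This gives \eqref{loglog} for every $I_0\subset(0,\infty)$.

In case (2), let $H_r$ consist of the polynomials of degree less than $r$ in $z$ (on the line) or in $e^{iz}$ (on the circle), with the norm of $L^2(\sigma)$. Then (A1) holds. By \eqref{loglog} there are $\varepsilon>0$ and a set $E\subset I_0$ of positive length on which $w\ge\varepsilon$. If $\|F\|_{H_r}\le1$, then $|F|^2\le2/(\varepsilon|E|)$ on a subset of $E$ of length at least $|E|/2$. The Remez inequality (Section 5.1 in \cite{BE}) now gives $|F|\le e^{Cr}$ on $I_0$, or on the whole circle. Bernstein's growth estimate extends this bound to $\Omega$ with a larger $C$. This is (A2).
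\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dirac}]
We use the standard correspondence between \eqref{dirac} and \eqref{krein}, see \cite{D06} and Section 2 in \cite{G}. For $a(s)=-\frac12p(s/2)+\frac i2q(s/2)$ we have
\[
f(t,\lambda)=\frac{e^{-i\lambda t}}2\begin{pmatrix}P(2t,\lambda)+P_*(2t,\lambda)\\-i\bigl(P(2t,\lambda)-P_*(2t,\lambda)\bigr)\end{pmatrix},
\]
and $\sigma$ is the spectral measure of this Krein system. Since $|P|=|P_*|$ for real $\lambda$,
\[
\frac1r\int_0^r|f(t,\lambda)|^2dt=\frac{K_{2r}(\lambda)}{2r}.
\]
The coefficient $a$ lies in $L^2$. Hence $\int_0^r|a|=O(\sqrt r)$, and $(1+x^2)^{-1}\log w\in L^1(\R)$ by Theorem 11.1 in \cite{D06}. Corollary \ref{cor}(1) applies on every bounded interval and gives the first assertion. The second follows from the first and Theorem \ref{thm_MNT}, because $dx/d\sigma$ equals $1/w$ almost everywhere with respect to $w\,dx$ and $0$ almost everywhere with respect to $\sigma_s$.
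\end{proof}

\section{Reproducing kernels on the singular spectrum. Proof of Theorem \ref{thm_main}}\label{sec_main}

\subsection{Preliminaries}
Fix $I$ and $I'$ as in part $(b)$. In this section the constants $C$, $C_1$, $C_2$, $\kappa$ depend only on $I$, $I'$, $\Omega$, $A$. Choose $\rho\in(0,1)$ such that the closed $\rho$-neighbourhood of $I'$ in $\Cm$ lies in $\Omega$, and let $I''$ be the closed $\rho$-neighbourhood of $I'$ in $\R$. Choose a power of two $h_0\le1$ and a function $\psi\in C^\infty(\R)$ such that
\[
0\le\psi\le A+1,\qquad\psi(y)=0\ \text{ if }\dist(y,I)\le h_0,\qquad\psi=A+1\ \text{ off }I'.
\]

Let $\delta>0$, and let $h_1\le h_0$ be a power of two. Denote by $G=G(\delta,h_1)$ the Borel set of all $x\in I$ such that
\begin{equation}\label{G}
\sigma(\Delta)\ge\delta|\Delta|\quad\text{for every half-open dyadic interval }\Delta\ni x\text{ with }|\Delta|\le h_1 .
\end{equation}
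Until Section \ref{sec_end} we keep $\delta$ and $h_1$ fixed and suppose that $G\ne\varnothing$. Put
\[
d(y)=\dist(y,G),\qquad u_r(y)=\sqrt{r\,d(y)}+r\psi(y),\qquad W_r=\delta e^{-u_r}.
\]
Note that $W_r=\delta$ on $G$.

\subsection{A weighted estimate for analytic functions}
Write $p_r(t)=r/(1+r^2t^2)$.

\begin{lemma}\label{lem_jensen}
Let $r\ge4/\rho$, and let $F$ be analytic in $\Omega$ with $|F|^2\le e^{(A+1)r}$. Then for every $y\in I'$
\[
\Bigl(|F(y)|^2+\frac{|F'(y)|^2}{r^2}\Bigr)e^{-u_r(y)}\le C_1\Bigl(1+\int_{I''}|F(s)|^2e^{-u_r(s)}p_r(y-s)\,ds\Bigr).
\]
\end{lemma}

\begin{proof}
The function $v=\log^+|F|^2$ is continuous and subharmonic, and $0\le v\le(A+1)r$. For nonreal $\zeta$, let $\mathcal P_\zeta(s)=|\Im\zeta|/(\pi|s-\zeta|^2)$ be the Poisson kernel. The function
\[
b(\zeta)=\rho^{-2}\Re\bigl((\zeta-y)^2\bigr)+2\rho^{-1}|\Im\zeta|
\]
is harmonic off the real line, nonnegative on it, and at least $1$ on the circle $|\zeta-y|=\rho$. The maximum principle in the upper and lower halves of the disc $|\zeta-y|<\rho$ gives
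\[
v(\zeta)\le\int_{I''}v\,\mathcal P_\zeta\,ds+(A+1)r\,b(\zeta).
\]
For $|\zeta-y|\le2/r$ the last term is at most $C$.

Let $|z-y|\le1/r$. We average the last inequality over the disc $|\zeta-z|<1/r$ with respect to area. By subharmonicity,
\begin{equation}\label{v}
v(z)\le\int_{I''}v\,k_z\,ds+C,
\end{equation}
where $k_z$ is the average of $\mathcal P_\zeta$ over this disc. It is a probability density on $\R$, and
\begin{equation}\label{k}
k_z(s)\le Cp_r(y-s).
\end{equation}
Indeed, for $|s-y|\le4/r$ we use $\mathcal P_\zeta(s)\le1/(\pi|s-\zeta|)$, and otherwise $\mathcal P_\zeta(s)\le8/(\pi r|s-y|^2)$.

Next we check that
\begin{equation}\label{u}
\int_\R u_r\,k_z\,ds\le u_r(y)+C.
\end{equation}
We have $\sqrt{rd(s)}\le\sqrt{rd(y)}+\sqrt{r|s-y|}$, and $\int\sqrt{r|t|}\,p_r(t)\,dt$ is an absolute constant. Together with \eqref{k}, this handles the first term of $u_r$. For the second term, the bound $|\psi(x+t)+\psi(x-t)-2\psi(x)|\le C\min(t^2,1)$ implies
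\[
\Bigl|\int_\R\psi\,\mathcal P_\zeta\,ds-\psi(\Re\zeta)\Bigr|\le C|\Im\zeta|.
\]
Hence $\int\psi k_z\,ds\le\psi(y)+C/r$, and \eqref{u} follows.

Put $g=|F|^2e^{-u_r}$ on $I''$ and $g=0$ elsewhere on $\R$. Since $u_r\ge0$, we have $v\le\log(1+g)+u_r$ on $I''$. By \eqref{v}, \eqref{u} and Jensen's inequality,
\[
v(z)\le\log\Bigl(1+\int_\R g\,k_z\,ds\Bigr)+u_r(y)+C .
\]
In view of \eqref{k}, this gives the required bound for $|F(z)|^2$ at all points of the disc $|z-y|\le1/r$. Cauchy's estimate gives it for $|F'(y)|^2/r^2$.
\end{proof}

\subsection{An auxiliary measure}
Fix a power of two $\kappa\le1$ with $2\pi eC_1\kappa^2\le1/2$. We call $r$ \emph{admissible} if it is a power of two and
\[
r\ge4/\rho,\qquad\kappa/r\le h_1,\qquad e^r\ge\delta .
\]
For such $r$, let $G_r$ be the union of the dyadic intervals of length $h=\kappa/r$ that meet $G$. Then $\psi=0$ on $G_r$ and $G_r\subset I'$. Define
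\[
E_r=\{y\in I'\setminus G_r:\ w(y)<W_r(y)\},\qquad d\nu_r=W_r\mathbf 1_{E_r}\,dy,
\]
and
\[
\widetilde K_r(z)=\sup\Bigl\{|F(z)|^2:\ F\in H_r,\ \|F\|_{H_r}^2+\int|F|^2d\nu_r\le1\Bigr\}.
\]

\begin{lemma}\label{lem_upper}
If $r$ is admissible, then $\widetilde K_rW_r\le C_2r$ on $I'$.
\end{lemma}

\begin{proof}
Let $\|F\|^2_{H_r}+\int|F|^2d\nu_r\le1$. By (A2) we have $|F|^2\le e^{Ar}$, so Lemma \ref{lem_jensen} applies to $\sqrt\delta F$. Thus, for $y\in I'$,
\begin{equation}\label{FW}
\bigl(|F(y)|^2+r^{-2}|F'(y)|^2\bigr)W_r(y)\le C_1\Bigl(1+\int_{I''}|F(s)|^2W_r(s)p_r(y-s)\,ds\Bigr).
\end{equation}
Since $p_r\le r$, it is enough to show that the finite quantity $X=\int_{I''}|F|^2W_r\,dy$ does not exceed $C$. We split $I''$ into three parts.

On $I''\setminus I'$ we have $|F|^2W_r\le e^{Ar}\delta e^{-(A+1)r}\le1$. This part contributes at most $|I''|$.

On $I'\setminus G_r$ we have $W_r\,dy\le d\sigma+d\nu_r$, by the definition of $E_r$. By (A1), this part contributes at most $1$.

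Finally, let $\Delta$ be one of the intervals of length $h$ that form $G_r$. On $\Delta$ we have $u_r\le\sqrt{rh}\le1$, so $\delta/e\le W_r\le\delta$. Also,
\[
|F(y)|^2\le2\inf_\Delta|F|^2+2h\int_\Delta|F'|^2\,ds,\qquad y\in\Delta .
\]
Since $\sigma(\Delta)\ge\delta h$ by \eqref{G}, we obtain
\[
\int_\Delta|F|^2W_r\,dy\le2\int_\Delta|F|^2d\sigma+2eh^2\int_\Delta|F'|^2W_r\,dy .
\]
We sum over $\Delta$ and integrate \eqref{FW} over $I'$, using $\int p_r=\pi$. This yields
\[
\int_{G_r}|F|^2W_r\,dy\le2+2e\kappa^2C_1\bigl(|I'|+\pi X\bigr)\le C+X/2 .
\]
Adding the three contributions, we get $X\le C+X/2$.
\end{proof}

\subsection{Comparison of the kernels}

\begin{lemma}\label{lem_trace}
If $r$ is admissible, then
\[
\int_G\Bigl(\frac{K_r}{r}-\frac{C_2}{\delta}\Bigr)_+d\sigma\le C_2|E_r| .
\]
\end{lemma}

\begin{proof}
The quadratic form $\int|F|^2d\nu_r$ defines a nonnegative operator on $H_r$. Its trace is $\int K_r\,d\nu_r$, which is finite by (A2). Let $\{e_k\}$ be an orthonormal basis of $H_r$ consisting of its eigenvectors, with eigenvalues $t_k=\int|e_k|^2d\nu_r$. Then
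\[
K_r=\sum_k|e_k|^2,\qquad\widetilde K_r=\sum_k\frac{|e_k|^2}{1+t_k}\le K_r .
\]
By (A1) and Lemma \ref{lem_upper},
\[
\int_{I_0}(K_r-\widetilde K_r)\,d\sigma\le\sum_k\frac{t_k}{1+t_k}=\int\widetilde K_r\,d\nu_r=\int_{E_r}\widetilde K_rW_r\,dy\le C_2r|E_r| .
\]
Since $W_r=\delta$ on $G$, Lemma \ref{lem_upper} also gives $\widetilde K_r\le C_2r/\delta$ there. The claim follows.
\end{proof}

\begin{lemma}\label{lem_sum}
With the sum taken over all admissible $r$,
\[
\sum_r|E_r|\le C\Bigl(1+\int_{I'}\log^+\log^+\frac\delta w\,dy\Bigr).
\]
\end{lemma}

\begin{proof}
We count the admissible $r$ for which a given point $y$ belongs to $E_r$. We may assume that $w(y)>0$ and that $y$ is not a dyadic rational.

Let $y\in E_r$. The dyadic interval of length $\kappa/r$ containing $y$ does not meet $G$, so its interior lies in one component $U$ of $\R\setminus\overline G$. In particular, $y\in U$ and $d(y)>0$. Putting $\ell(y)=\min(1,|U|)$, we get $\kappa/r\le\ell(y)$. On the other hand, the inequality $w(y)<W_r(y)$ implies
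\[
\sqrt{rd(y)}<L(y),\qquad\text{where } L=\log^+(\delta/w).
\]
Therefore $\kappa/\ell(y)\le r<L(y)^2/d(y)$. The number of powers of two in this range is at most
\[
C\Bigl(1+\log^+L(y)+\log^+\frac{\ell(y)}{d(y)}\Bigr).
\]
It remains to integrate over $I'\setminus\overline G$. On a component $U$ the function $\ell$ is constant and $d$ is the distance to the boundary of $U$, so
\[
\int_U\log^+\frac\ell d\,dy\le2\int_0^\ell\log\frac\ell t\,dt=2\ell .
\]
The bounded components lie in $I$, and there are two unbounded ones. Hence the sum of the numbers $\ell$ over all components is at most $|I|+2$.
\end{proof}

\subsection{End of the proof}\label{sec_end}
We begin with $(a)$. By \eqref{loglog}, the integral in Lemma \ref{lem_sum} is finite for every $\delta>0$. All large powers of two are admissible, so Lemmas \ref{lem_trace} and \ref{lem_sum} show that
\[
\sum_{j\ge0}\Bigl(\frac{K_{2^j}(x)}{2^j}-\frac{C_2}\delta\Bigr)_+<\infty\qquad\text{for $\sigma$-almost every }x\in G(\delta,h_1).
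\]
By (A3), at such points
\begin{equation}\label{limsup}
\limsup_{r\to\infty}\frac{K_r(x)}r\le\frac{2C_2}\delta .
\end{equation}
For $\sigma_s$-almost every $x$, the ratio $\sigma(\Delta)/|\Delta|$ tends to infinity as the dyadic interval $\Delta$ shrinks to $x$. Hence, for each positive integer $\delta$, the countable union $\bigcup_{h_1}G(\delta,h_1)$ contains $\sigma_s$-almost all of $I$. The constant $C_2$ depends on neither $\delta$ nor $h_1$. Letting $\delta\to\infty$ in \eqref{limsup}, we obtain $(a)$ on $I$, and therefore on $I_0$.

We turn to $(b)$. Let $r_1$ be the least power of two with $r_1\ge4/\rho$ and $\kappa/r_1\le h_0$. Let $t\ge\max(4C_2,e^{Ar_1})$, and put $\delta=4C_2/t\le1$ and $G=G(\delta,h_0)$. Every power of two $r\ge r_1$ is then admissible.

The set $I\setminus G$ is covered by the maximal dyadic intervals $\Delta$ that meet $I$ and satisfy $|\Delta|\le h_0$ and $\sigma(\Delta)<\delta|\Delta|$. They are disjoint and lie in $I'$. Therefore
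\[
\sigma(I\setminus G)\le\delta|I'|=4C_2|I'|/t .
\]

Suppose that $x\in G$ and $K_r(x)>tr$ for some $r\ge1$. Then $r>r_1$ by (A2). By (A3), the power of two $r'\in[r,2r)$ satisfies
\[
\frac{K_{r'}(x)}{r'}-\frac{C_2}\delta>\frac t2-\frac t4=\frac t4 .
\]
By Chebyshev's inequality and Lemma \ref{lem_trace}, the set of such $x$ has $\sigma$-measure at most $4C_2t^{-1}\sum_r|E_r|$. Since $\delta\le1$, Lemma \ref{lem_sum} completes the proof. \qed

\section{Optimality of the double logarithm. Proof of Theorem \ref{thm_sharp}}\label{sec_sharp}

\subsection{The building block}
Put $y_k=4^{-k}$, define $t_k\in(0,1/2)$ by $\sin^2\pi t_k=y_k$, and let
\[
q_k(y)=\frac y{y_k}\prod_{i=1}^{k-1}\frac{y_i-y}{y_i-y_k},\qquad k\ge1 .
\]
This polynomial has degree $k$, equals $1$ at $y_k$, and vanishes at $y_1,\dots,y_{k-1}$. Since $\prod_{j\ge1}(1-4^{-j})^{-1}<3/2$, we have
\begin{equation}\label{q}
|q_k(y_i)|\le\tfrac32\,4^{k-i}\quad(i\ge k),\qquad|q_k(y)|\le\tfrac32\,4^{k^2}\quad(0\le y\le1).
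\end{equation}
We also need the function $S(u)=\sin(\pi u)/(\pi u)$. For real $u$ it satisfies
\[
|S(u)|\le1,\qquad\sum_{l\in\Z}S(u+l)^2=1=\int_\R S^2 .
\]

Let $c\in\R$ and $0<m\le1$, and let $n\ge1$ and $N\ge4$ be integers. Put
\[
s_N=\sum_{k=1}^N\frac1k,\qquad\eta=\frac{80\pi nm}{Ns_N},\qquad B=[c-3N\eta,\,c+3N\eta].
\]
We always take $N$ so large that $|B|=480\pi nm/s_N\le1$. The \emph{block} with these parameters is the measure
\[
\beta=\sum_{k,l=1}^Nm_k\,\delta_{x_{kl}},\qquad m_k=\frac m{kNs_N},\qquad x_{kl}=c+\eta(l+t_k).
\]
Its total mass is $m$, and its atoms lie in the interior of $B$. To the atom $x_{kl}$ we attach the \emph{test function}
\[
F_{kl}(x)=q_k(\sin^2\pi u)\,S(u-u_0)\,S\Bigl(\frac{u-u_0}N\Bigr)^{2kN},\qquad u=\frac{x-c}\eta,\quad u_0=l+t_k .
\]
Clearly $F_{kl}(x_{kl})=1$. As a function of $u$, it is square integrable on $\R$ and has exponential type at most $2\pi k+\pi+2\pi k\le5\pi k$. Hence
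\begin{equation}\label{type}
e^{ir_kx/2}F_{kl}\in PW_{r_k},\qquad\text{where }r_k=\frac{10\pi k}\eta=\frac1{8nm_k}.
\end{equation}

For real $x\notin B$ we have $|u-u_0|\ge N$, so the last factor of $F_{kl}$ is at most $\pi^{-2kN}(N/|u-u_0|)^2$. Since $4^{k^2}\pi^{-2kN}\le(4/\pi^2)^{kN}\le2^{-N}$, it follows from \eqref{q} that
\begin{equation}\label{tail}
|F_{kl}(x)|\le\tfrac32\,2^{-N}\Bigl(\frac{N\eta}{|x-x_{kl}|}\Bigr)^2\le\tfrac32\,2^{-N},\qquad x\in\R\setminus B .
\end{equation}

\begin{lemma}\label{lem_block}
Let $\tau=w\,dx+\beta+\beta'$, where $0\le w\le1$, $w\le e^{-4N^2}$ on $B$, and $\beta'$ is a measure on $\R\setminus B$ of mass at most $1$. Suppose that
\begin{equation}\label{N}
7\cdot3^{-N}\le m_N/2 .
\end{equation}
Then $\int|F_{kl}|^2d\tau\le3m_k$ for all $k$ and $l$.
\end{lemma}

\begin{proof}
The function $F_{kl}$ vanishes at the atoms $x_{ij}$ with $i<k$. Since $m_i\le m_k$ for $i\ge k$, the first bound in \eqref{q} gives
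\[
\int|F_{kl}|^2d\beta\le\frac94\,m_k\sum_{i\ge k}16^{k-i}\sum_{j\in\Z}S(j+t_i-u_0)^2=\frac{12}5\,m_k .
\]
The second bound in \eqref{q} and the inequality $16e^{-4}<1/3$ give
\[
\int_B|F_{kl}|^2w\,dx\le\frac94\,16^{N^2}e^{-4N^2}\eta\le\frac94\,3^{-N}.
\]
By \eqref{tail}, the $\tau$-integral over $\R\setminus B$ is at most
\[
\frac94\,4^{-N}\Bigl(1+\frac{2N\eta}3\Bigr)\le\frac92\,4^{-N}.
\]
By \eqref{N}, the last two contributions add up to at most $m_N/2\le m_k/2$.
\end{proof}

\subsection{Construction of the measure}
We define finitely supported probability measures $\mu_n$ and compact sets $U_n$ by induction, starting from $\mu_0=\delta_{1/2}$ and $U_0=[1/4,3/4]$. To obtain $\mu_n$, replace each atom $m\delta_c$ of $\mu_{n-1}$ by the block with parameters $c$, $m$, $n$, $N$. Here $N=N_n$ is the same for all atoms and is larger than at the previous step. Let $U_n$ be the union of the corresponding intervals $B$. Their lengths add up to $480\pi n/s_N$.

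Since $s_N\ge\log N$ and $\Phi(4N^2)=o(\log N)$, we can take $N_n$ so large that the following conditions hold.
\begin{enumerate}
\item[(i)] The intervals $B$ of step $n$ are disjoint and lie in the interior of $U_{n-1}$.
\item[(ii)] Inequality \eqref{N} holds for every block of step $n$.
\item[(iii)] $|U_n|\bigl(1+\Phi(4N_n^2)\bigr)\le2^{-n}$.
\item[(iv)] If $n\ge2$ and $F$ is a test function of step $n-1$, then the oscillation of $|F|^2$ on each interval of step $n$ is at most the mass of the lightest atom of $\mu_{n-1}$.
\end{enumerate}

Let $Z=\bigcap_nU_n$. It is a compact set of length zero. For $j\ge n$, the measure $\mu_j$ gives each interval of step $n$ the mass $m$ of the atom at its centre, and $m\le4^{1-n}$. Hence $\mu_n$ converges weakly to a continuous probability measure $\sigma_s$ with support $Z$, which gives these intervals the same masses. Put
\[
w=\frac1{2\pi}\ \text{ off }U_1,\qquad w=e^{-4N_n^2}\ \text{ on }U_n\setminus U_{n+1},\qquad\sigma=w\,dx+\sigma_s .
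\]
By (iii),
\[
\int_0^1\Phi\Bigl(\log\frac1w\Bigr)dx\le\Phi(\log2\pi)+\sum_{n\ge1}|U_n|\,\Phi(4N_n^2)<\infty .
\]

Fix $x\in Z$ and $n\ge1$. The point $x$ lies in an interval of step $n+1$, whose centre is an atom $x_{kl}$ of a block of step $n$. Let $F=F_{kl}$ be the test function of this atom. Lemma \ref{lem_block} applies to $\tau=w\,dx+\mu_n$. By (iv),
\[
\int|F|^2d\sigma_s\le\int|F|^2d\mu_n+m_k,\qquad|F(x)|^2\ge1-m_k .
\]
Thus
\begin{equation}\label{test}
|F(x)|^2\ge\frac12,\qquad\int_\R|F|^2d\sigma\le4m_k .
\end{equation}

\subsection{End of the proof}
The signed measure $\sigma-dx/2\pi$ is finite and compactly supported, so its Fourier transform is continuous. Moreover, $\int|F|^2d\sigma>0$ for every nonzero $F\in PW_r$. This means that the Fourier transform is an accelerant. By Krein's theorem (see \cite{D06}), $\sigma$ is therefore the spectral measure of a Krein system with a continuous coefficient.

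Properties (A1) and (A3) hold for every Krein system. Kovrijkine's form \cite{K} of the Logvinenko--Sereda theorem gives, for $r\ge1$ and $F\in PW_r$,
\[
\int_\R|F|^2dx\le e^{Cr}\int_{\R\setminus[0,1]}|F|^2dx\le2\pi e^{Cr}\int_\R|F|^2d\sigma .
\]
Together with \eqref{extremal} and the bound $|F(z)|^2\le re^{2r|\Im z|}\int_\R|F|^2dx$, this proves (A2) on every bounded set $\Omega$.

Let $x\in Z$ and $n\ge1$. From \eqref{extremal}, \eqref{type} and \eqref{test} we get
\[
K_{r_k}(x)\ge\frac1{8m_k}=nr_k .
\]
Here $r_k\ge1/\eta\ge N_n\to\infty$ as $n\to\infty$. This proves \eqref{blowup} for the Krein system.

For the circle, take the same $F$ and put $T(y)=\sum_{j\in\Z}F(y+2\pi j)$. By the Poisson summation formula, $T$ is a trigonometric polynomial of degree at most $r_k/2$. If $|y|\le\pi$ and $j\ne0$, then $y+2\pi j\notin B$ and $|y+2\pi j-x_{kl}|\ge2|j|$. Hence \eqref{tail} gives $|T-F|\le2^{1-N}$ on $[-\pi,\pi]$, where $N=N_n\ge4$. Using \eqref{test}, \eqref{N} and $\sigma([-\pi,\pi])\le2$, we obtain
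\[
|T(x)|\ge\frac12,\qquad\int_{[-\pi,\pi]}|T|^2d\sigma\le8m_k+16\cdot4^{-N}\le10m_k .
\]
The function $e^{i\lfloor r_k/2\rfloor y}T(y)$ is a polynomial in $e^{iy}$ of degree at most $r_k$. Therefore
\[
\sum_{0\le j\le r_k}|\varphi_j(e^{ix})|^2\ge\frac1{40m_k}=\frac{nr_k}5,
\]
which proves \eqref{blowup} for the orthonormal polynomials. \qed

\begin{thebibliography}{99}

\bibitem{BN} R.~Bessonov and A.~Nicolau. From local to global asymptotic behaviour of orthogonal polynomials. arXiv:2606.04640, 2026.

\bibitem{BE} P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and polynomial inequalities}. Springer, New York, 1995.

\bibitem{CK} M.~Christ and A.~Kiselev. Scattering and wave operators for one-dimensional Schr\"odinger operators with slowly decaying nonsmooth potentials. \emph{Geom. Funct. Anal.}, 12(6):1174--1234, 2002.

\bibitem{D06} S.~A. Denisov. Continuous analogs of polynomials orthogonal on the unit circle and Kre\u{\i}n systems. \emph{Int. Math. Res. Surv.}, Art. ID 54517, 2006.

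\bibitem{D26} S.~A. Denisov. Pointwise behavior of $SU(1,1)$ nonlinear Fourier transform. arXiv:2605.25108, 2026.

\bibitem{F} E.~Findley. Universality for locally Szeg\H{o} measures. \emph{J. Approx. Theory}, 155:136--154, 2008.

\bibitem{G} P.~Gubkin. Mate--Nevai--Totik theorem for Krein systems. arXiv:2011.14374, 2020.

\bibitem{KS} R.~Killip and B.~Simon. Sum rules and spectral measures of Schr\"odinger operators with $L^2$ potentials. \emph{Ann. of Math. (2)}, 170:739--782, 2009.

\bibitem{K} O.~Kovrijkine. Some results related to the Logvinenko--Sereda theorem. \emph{Proc. Amer. Math. Soc.}, 129:3037--3047, 2001.

\bibitem{LS} Y.~Last and B.~Simon. Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators. \emph{Invent. Math.}, 135:329--367, 1999.

\bibitem{Le} N.~Levinson. \emph{Gap and density theorems}. American Mathematical Society, New York, 1940.

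\bibitem{Lu} D.~S. Lubinsky. A new approach to universality limits involving orthogonal polynomials. \emph{Ann. of Math. (2)}, 170:915--939, 2009.

\bibitem{MNT} A.~M\'at\'e, P.~Nevai, and V.~Totik. Szeg\H{o}'s extremum problem on the unit circle. \emph{Ann. of Math. (2)}, 134(2):433--453, 1991.

\bibitem{MTT} C.~Muscalu, T.~Tao, and C.~Thiele. A Carleson theorem for a Cantor group model of the scattering transform. \emph{Nonlinearity}, 16(1):219--246, 2003.

\bibitem{P} A.~Poltoratski. Pointwise convergence of the non-linear Fourier transform. \emph{Ann. of Math. (2)}, 199:741--793, 2024.

\bibitem{S} B.~Simon. Weak convergence of CD kernels and applications. \emph{Duke Math. J.}, 146:305--330, 2009.

\end{thebibliography}

\end{document}
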